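\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\newcommand{\tP}{\widetilde P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}

\title{Four-Graviton Amplitudes Beyond the\\ Effective Field Theory Islands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-energy four-graviton amplitudes of known string and field theory models occupy small islands inside the region allowed by dispersion relations. This has suggested that the bounds on ratios of Effective Field Theory (EFT) coefficients of equal dimension are far from optimal. We prove that in four dimensions they are optimal. At each order $D^{2k}R^4$ with $k\ge2$, finitely many sum rules define a cone. Every interior point of this cone is attained by a crossing-symmetric, maximally analytic amplitude with a graviton pole, a mass gap, non-negative partial waves and the Regge behavior of tree-level string theory. The ratios at finitely many different orders can be prescribed independently. For example, the ratio of the two $D^4R^4$ coefficients takes every value between $-90/11$ and $6$, whereas low-spin dominance predicts the range from $0$ to $2$. We also give a weakly coupled field theory that leaves the islands: five-dimensional gravity on an interval, with many heavy scalars on one boundary. In a controlled limit its ratio tends to the endpoint $6$.
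\end{abstract}

\section{Introduction}
\label{sec:intro}

At low energies, the effect of heavy states on gravity is described by an effective field theory (EFT) with an infinite series of higher-derivative operators. Causality and unitarity restrict the coefficients of these operators~\cite{Adams,CEMZ}. Dispersion relations express the coefficients as integrals of non-negative spectral densities, and crossing symmetry imposes linear relations on the densities, called null constraints. Together they confine ratios of coefficients to bounded convex regions~\cite{hedron,Tolley,CHVD}. These bounds are necessary conditions. They do not tell us whether an amplitude exists at a given point of the region.

For graviton scattering, the allowed region is much larger than the part occupied by known theories. Ref.~\cite{BKZ} compared the bounds on ratios of coefficients of equal dimension with tree-level string amplitudes and with loops of minimally coupled matter. All of these models lie on small \emph{islands}. The position of the islands is explained by \emph{low-spin dominance}, the property that the lowest partial wave in each channel contributes much more than the others. Ref.~\cite{BHKR} added a confining supersymmetric gauge theory and models in $D>4$, again found islands, and asked whether sensible theories can be shown to lie on them.

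This question has been approached from two sides. On the side of bounds, Refs.~\cite{CLPS,Chiang} included further sum rules and related the coefficients to Newton's constant, Ref.~\cite{CLPS2} treated higher dimensions, and Ref.~\cite{HLT} derived constraints on the spectrum. On the side of examples, the product of three poles introduced in Ref.~\cite{CHVD} was adapted to gravitons in Refs.~\cite{BKZ,HR,HZ}. The closest work to ours is that of H\"aring and Zhiboedov~\cite{HZ}. They constructed string-like four-graviton amplitudes numerically and observed agreement with the dispersive bounds, under the extra assumption of a linear leading Regge trajectory. A numerical construction of spectral densities in the presence of a graviton pole is given in Ref.~\cite{Peng}. We know of no proof that the graviton bounds are optimal, and of no controlled Lagrangian model far from the islands.

Here we supply both, in $D=4$. We show that the sum rules of a given order, which are necessary under a weak Regge bound, are also sufficient up to the boundary of the region they define. The amplitudes we construct satisfy the much stronger Regge bound of string theory. Consequently the ratios cannot be restricted further by null constraints of other orders, by sum rules away from the forward limit, or by maximal analyticity. The main idea is to spread the spectrum over a long range of mass scales, so that one chosen order is enhanced by a large logarithm. Positivity is then needed only for the mass moments of that order. A functional equation shows that these moments obey only finitely many linear relations.

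Ref.~\cite{BKZ} already stressed that low-spin dominance might originate in conditions beyond $2\to2$ scattering, which a Lagrangian theory satisfies automatically. We therefore also examine a field theory with an extra dimension. In it, the exchange of Kaluza-Klein gravitons drives the ratios to a corner of the allowed region, far from the islands.

Section~\ref{sec:kin} fixes our conventions, recalls the sum rules and states the theorem. Section~\ref{sec:amps} constructs the amplitudes, and section~\ref{sec:complete} proves that they fill the allowed region. The field theory is analyzed in section~\ref{sec:brane}. In section~\ref{sec:data} we compare both results with the islands at the two lowest even orders, and section~\ref{sec:concl} lists what remains open.

\section{Kinematics and sum rules}
\label{sec:kin}

We take all momenta incoming, with $s=(p_1+p_2)^2$, $t=(p_1+p_4)^2$ and $u=-s-t$. As in Refs.~\cite{BKZ,BHKR}, gravity is weakly coupled and loops of massless particles are neglected. The amplitude with two gravitons of each helicity is
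\begin{equation}
\mathcal M(1^-2^-3^+4^+)=\langle12\rangle^4[34]^4 f(s,t,u)\,,\qquad
f=\frac{8\pi G}{stu}+\sum_{k\ge0}p_k\,,\qquad
p_k=\sum_{q=0}^k a_{k,q}\,s^{k-q}t^q\,.
\end{equation}
Crossing makes $f$ symmetric under $t\leftrightarrow u$. The polynomial $p_k$ encodes the operators $D^{2k}R^4$. It belongs to the space $H_k$ of real homogeneous polynomials of degree $k$ with this symmetry. We write $p_k[f]$ when we need to specify the function, and we always take $k\ge2$.\footnote{Exchange of a massless scalar, or of a graviton between two $R^3$ vertices, adds terms $1/s$ and $tu/s$ to $f$. They do not affect the sum rules for $k\ge2$.}

With $\cos\theta=1+2x$, the partial waves are $d^J_{00}(\theta)=P_J(x)$ and $d^J_{44}(\theta)=(1+x)^4\tP_J(x)$, where
\begin{equation}
P_J(x)=\sum_q\binom Jq\binom{J+q}{q}x^q\,,\qquad
\tP_J(x)=\sum_q\binom{J-4}{q}\binom{J+4+q}{q}x^q\,.
\label{polys}
\end{equation}
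These polynomials are orthogonal on $[-1,0]$ with weights $1$ and $(1+x)^8$, and have squared norm $1/(2J+1)$. At large $J$ the coefficient of $x^q$ in each is asymptotic to $J^{2q}/q!^2$. In the backward direction
\begin{equation}
\tP_J(-1-x)=(-1)^J\sum_q\binom{J+4}{q+8}\binom{J+4+q}{q}x^q\,,
\label{backward}
\end{equation}
so the coefficient of $x^q$ grows as $(-1)^JJ^{2q+8}$. The spectral densities are defined by
\begin{equation}
\im_s f=\pi\sum_{J\ \rm even}\rho^{++}_J(s)\,P_J(t/s)\,,\qquad
\im_t f=\pi\sum_{J\ge4}\rho^{+-}_J(t)\,\tP_J(u/t)\,.
\end{equation}
Unitarity requires $\rho_J^{++}\ge0$ and $\rho_J^{+-}\ge0$.

Suppose that $\mathcal M=o(s^4)$ in the Regge limit, and likewise in the crossed channels. Then $f$ obeys the fixed-$t$ dispersion relation
\begin{equation}
f-\frac{8\pi G}{stu}=\int dm^2\sum_J\left[\frac{\rho^{++}_J(m^2)P_J(t/m^2)}{m^2-s}+\frac{\rho^{+-}_J(m^2)\tP_J(t/m^2)}{m^2-u}\right],
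\label{disp}
\end{equation}
and a fixed-$s$ dispersion relation with four subtractions. As usual, we assume a mass gap and that both relations can be expanded about zero momentum transfer. At order $k$ they involve only the moments
\begin{equation}
\alpha_J=\int\frac{dm^2}{m^{2k+2}}\,\rho^{++}_J(m^2)\,,\qquad
\beta_J=\int\frac{dm^2}{m^{2k+2}}\,\rho^{+-}_J(m^2)\,,
\label{moments}
\end{equation}
which satisfy $\sum_JJ^{2k}(\alpha_J+\beta_J)<\infty$. Define
\begin{equation}
F_s=s^k\sum_J\alpha_JP_J(t/s)\,,\qquad
F_t=t^k\sum_J\beta_J\tP_J(u/t)\,,\qquad
F_u=u^k\sum_J\beta_J\tP_J(t/u)\,,
\end{equation}
where each term is Taylor expanded before summing over $J$. Expanding the two dispersion relations gives the sum rules of Refs.~\cite{BKZ,CLPS,Chiang} in the form
\begin{equation}
p_k=F_s+F_u+O(t^{k+1})\quad\text{as }t\to0\,,\qquad
p_k=F_t+F_u+O(s^{k-3})\quad\text{as }s\to0\,.
\label{sumrules}
\end{equation}
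The second relation is empty for $k\le3$. Let $\cC_k\subset H_k$ be the cone of polynomials that obey Eq.~\eqref{sumrules} for some non-negative $\alpha_J,\beta_J$ with $\sum_JJ^{2k}(\alpha_J+\beta_J)<\infty$. The known bounds at order $k$ follow from $p_k\in\cC_k$.

To establish the converse we use functions of the form
\begin{equation}
f=\cV\left[\frac{8\pi G}{stu}+\int\frac{d\nu(a,b,c)}{(a-s)(b-t)(c-u)}\right],\qquad
\cV=\prod_{z=s,t,u}\frac{\Gamma(1-z/M^2)}{\Gamma(1+z/M^2)}\,.
\label{ansatz}
\end{equation}
Here $G>0$, and $\nu$ is a finite real measure that is symmetric under $b\leftrightarrow c$ and has compact support in $(0,M^2)^3$. We call an amplitude \emph{admissible} if it is a finite sum of such functions, each with non-negative spectral densities.

Admissible amplitudes have all the standard properties. The Virasoro-Shapiro factor $\cV$ equals one when $stu=0$, so the massless poles are those of Einstein gravity. All other singularities occur where $s$, $t$ or $u$ is real and above a positive threshold, which is what we mean by maximal analyticity. If one invariant is fixed at $\tau<0$ and another, $z$, grows in a non-real direction, then Eq.~\eqref{ansatz} is $O(|z|^{-2+2\tau/M^2})$. Thus $\mathcal M$ grows more slowly than $s^2$, as in string theory. We set the all-plus and single-minus amplitudes to zero. The absorptive part is then diagonal in helicity space, so no further positivity conditions arise~\cite{Chiang}. The overall normalization is free, and gravity can be made as weak as we wish.

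\begin{theorem}
For every $k\ge2$, each polynomial in the interior of $\cC_k$ equals $p_k[f]$ for some admissible amplitude $f$. Moreover, given an interior point of $\cC_k$ for each of finitely many orders $k$, there is one admissible amplitude whose polynomials $p_k$ are positive multiples of the given ones.
\end{theorem}

We denote by $\cR_k$ the set of polynomials $p_k[f]$ with $f$ admissible. It is a convex cone contained in $\cC_k$.

\section{Graviton amplitudes from triple poles}
\label{sec:amps}

We first find the partial waves of a triple pole. We then show that any real combination of triple poles whose moments \eqref{moments} are non-negative can be turned into an admissible amplitude, with an arbitrarily small change in $p_k$. The spectral densities of the combination itself need not be positive.

\subsection{Partial waves of a triple pole}

For $h=0,\pm4$ and $\xi\notin[-1,0]$, define
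\begin{equation}
Q^h_J(\xi)=(2J+1)\int_0^1dy\,\frac{y^{J-h}(1-y)^{J+h}}{(\xi+y)^{J-|h|+1}}\,,
\end{equation}
and abbreviate $Q^{\pm4}_J$ to $Q^\pm_J$. Up to normalization these are the Wigner functions of the second kind, which were used for pole amplitudes in Ref.~\cite{HZ}. Rodrigues' formula gives
\begin{equation}
\frac1{\xi-x}=\sum_{J\ge0}Q^0_J(\xi)P_J(x)=\sum_{J\ge4}Q^+_J(\xi)\tP_J(x)\,.
\label{pole}
\end{equation}
The substitution $y\to1-y$ gives
\begin{equation}
Q^0_J(-1-\eta)=(-1)^{J+1}Q^0_J(\eta)\,,\qquad Q^+_J(-1-\eta)=(-1)^{J+1}Q^-_J(\eta)\,.
\label{reflect}
\end{equation}
The $Q^h_J(\xi)$ decay exponentially in $J$, locally uniformly for $\xi$ off $[-1,0]$~\cite{Szego}. For $\xi>0$ they are positive and decrease with $\xi$. We need three further properties:
\begin{align}
&\lim_{J\to\infty}Q^h_J(\xi)^{1/J}=\big(\sqrt{1+\xi}-\sqrt\xi\big)^2\,,\label{Qa}\\
&Q^-_J(\eta)\le\frac{1+\xi}{1+\eta}\,Q^+_J(\xi)\qquad\text{for }\eta\ge\xi>0\,,\label{Qb}\\
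&\sup_J\,Q^-_J(\xi)/Q^+_J(\xi)\to0\qquad\text{as }\xi\to0^+\,.\label{Qc}
\end{align}

The limit in Eq.~\eqref{Qa} is the maximum on $[0,1]$ of $\kappa(y)=y(1-y)/(\xi+y)$. For Eq.~\eqref{Qb}, note that the integrand of $Q^+_J(\eta)-Q^-_J(\eta)$ is
\begin{equation*}
[y(1-y)]^{J-4}\,\big[(1-y)^8-y^8\big]\,(\eta+y)^{3-J}\,.
\end{equation*}
Pairing $y$ with $1-y$ shows that its integral is positive. The inequality then follows from $(\xi+y)/(\eta+y)\le(1+\xi)/(1+\eta)$.

For Eq.~\eqref{Qc}, let $d\varpi=\kappa(y)^{J-4}dy/(\xi+y)$, so that the ratio is $\int y^8d\varpi/\int(1-y)^8d\varpi$. Fix $y_0$ with $\sqrt\xi<y_0<\frac12$. Since $\kappa$ decreases for $y\ge\sqrt\xi$,
\begin{equation*}
\varpi([y_0,1])\le\kappa(y_0)^{J-4}\log\frac1{y_0}\,,\qquad
\varpi([0,y_0])\ge\kappa(y_0)^{J-4}\log\frac{y_0+\xi}{\sqrt\xi+\xi}\,.
\end{equation*}
The ratio is therefore at most $2^8y_0^8+o(1)$ as $\xi\to0$, uniformly in $J$. Letting $y_0\to0$ proves Eq.~\eqref{Qc}.

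Our building block, for $a,b,c>0$, is
\begin{align}
\phi_{abc}&=\frac{a+b+c}{(a-s)(b-t)(c-u)}+(b\leftrightarrow c)\nonumber\\
&=\frac1{(a-s)(b-t)}+\frac1{(a-s)(c-u)}+\frac1{(b-t)(c-u)}+(b\leftrightarrow c)\,.
\end{align}
By Eqs.~\eqref{pole} and \eqref{reflect}, its spectral densities are
\begin{equation}
\begin{aligned}
\rho^{++}_J&=\frac2a\,Q^0_J(b/a)\,\delta(m^2-a)+(b\leftrightarrow c)\,,\\
\rho^{+-}_J&=\frac1b\Big[Q^+_J(c/b)+(-1)^JQ^-_J(a/b)\Big]\delta(m^2-b)+(b\leftrightarrow c)\,.
\end{aligned}
\label{blockrho}
\end{equation}
We call a block \emph{positive} if $a>\max(b,c)$. For such a block, Eq.~\eqref{Qb} shows that each square bracket is at least a fixed positive fraction of its first term.

Let $E$ be the real vector space of pairs of sequences $v=(\alpha_J,\beta_J)$ that decay exponentially in $J$. Let $V\subset E$ be the span of the moments of all blocks. Define the linear map $\Pi:E\to H_k$ by expanding $F_s+F_u$ through order $t^k$ and averaging the result over $t\leftrightarrow u$. At fixed $t$, a block is a rational function of $s$ that vanishes at infinity, so it obeys Eq.~\eqref{disp} with $G=0$. Hence a finite real combination $\phi$ of blocks with moments $v$ has $p_k[\phi]=\Pi(v)$.

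The positive block $\psi_\epsilon=\phi_{2,1,\epsilon}$, with $0<\epsilon<1$, plays a special role. Given any $r<1$, Eqs.~\eqref{Qa} and \eqref{Qb} show that for small $\epsilon$ the partial waves of its poles at $s=2$ and $t=1$ exceed a positive multiple of $r^J$. In particular,
\begin{equation}
\text{every element of $E$ is bounded above, term by term, by an element of $V$.}
\label{cofinal}
\end{equation}

\subsection{Averaging over the mass scale}
\label{sec:avg}

For a compact interval $I\subset(0,\infty)$, set
\begin{equation}
\phi^I(s,t,u)=\int_I\frac{d\lambda}{\lambda}\,\lambda^k\,\phi(s/\lambda,t/\lambda,u/\lambda)\,.
\end{equation}
The power of $\lambda$ is chosen so that $p_k[\phi^I]=p_k[\phi]\int_Id\lambda/\lambda$. A pole of $\phi$ at mass squared $\mu$ that contributes $v_J$ to the moments becomes a cut. The density on this cut is $m^{2k}v_J$ for $m^2\in\mu I$ and zero otherwise.

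Apply this first to $\psi_\epsilon$. Given $r<1$ and a compact interval $K\subset(0,\infty)$, take $\epsilon$ small and $I\supset K\cup\frac12K$. Then, in both channels,
\begin{equation}
\rho_J[\psi_\epsilon^I]\ge0\ \text{ everywhere}\,,\qquad
\rho_J[\psi_\epsilon^I]\ge C_0\,m^{2k}r^J\ \text{ for }m^2\in K\,,
\label{dominate}
\end{equation}
with $C_0>0$.

Now let $\phi$ be a finite real combination of blocks whose total moments $v$ are non-negative. Let $K=[\mu_1,\mu_2]$ contain all of its poles, and take $\Lambda>\mu_2/\mu_1$. For $\mu_2\le m^2\le\Lambda\mu_1$ every pole contributes to $\phi^{[1,\Lambda]}$, so the density is $m^{2k}v_J\ge0$. The density can be negative only on the two end intervals $K$ and $\Lambda K$. There its modulus is at most $Cm^{2k}r^J$, with $C$ and $r<1$ independent of $\Lambda$. By Eq.~\eqref{dominate},
\begin{equation}
h=\frac1{\log\Lambda}\left(\phi^{[1,\Lambda]}+\frac{C}{C_0}\,\psi_\epsilon^{I}+\frac{C}{C_0}\,\psi_\epsilon^{\Lambda I}\right)
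\label{hdef}
\end{equation}
has non-negative densities at every mass and spin. The two corrections are not enhanced by the logarithm, so
\begin{equation}
p_k[h]=\Pi(v)+O(1/\log\Lambda)\,.
\label{pkh}
\end{equation}

\subsection{Regge behavior of string theory}
\label{sec:regge}

The function $8\pi G/(stu)+h$ is already unitary at weak coupling, but it gives $\mathcal M\sim s^2$ in the Regge limit. We now include the factor $\cV$ without losing positivity. Throughout this subsection $h$ is fixed.

The blocks in $h$ have partial waves bounded by a multiple of $r^J$ for some $r<1$, and their masses lie in a compact interval. Choose a new $\psi=\psi_\epsilon^I$ that obeys Eq.~\eqref{dominate} for this $r$ and this interval. For small $\delta>0$, write $h+\delta\psi$ as an integral of triple poles against a measure $\nu_0$, as in Eq.~\eqref{ansatz}. Let $\nu_0$ have total variation $\|\nu_0\|$ and support in $[\mu_-,\mu_+]^3$. For $\Omega>\mu_+$, let $\nu_1$ be the probability measure obtained by averaging the two points
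\begin{equation*}
(a,b,c)=\lambda\,(2\Omega,\Omega,\mu_-/2)\,,\qquad (a,b,c)=\lambda\,(2\Omega,\mu_-/2,\Omega)
\end{equation*}
uniformly over $1\le\lambda\le2$. This measure describes a superposition of positive blocks. In Eq.~\eqref{ansatz} we take
\begin{equation}
\nu=\nu_0+w\,\nu_1\,,\qquad w=32\,\|\nu_0\|\,\frac{\mu_+}{\mu_-}\,,\qquad 8\pi G=2\|\nu\|\,.
\label{choice}
\end{equation}
We show that the resulting amplitude is admissible for all sufficiently large $M$. Its singularities are the cuts from $\nu$ and the poles of $\cV$, and we treat them in turn.

On the cuts, the residue of each block is multiplied by $\cV$. As a function of the angular variable $x$, $\cV=1+O(M^{-6})$ uniformly on any fixed disk. Each residue is a sum of terms $1/(\xi-x)+1/(1+\eta+x)$ with fixed $\xi,\eta>0$, and
\begin{equation}
(\cV-1)\left[\frac1{\xi-x}+\frac1{1+\eta+x}\right]=\frac{e_1}{\xi-x}+\frac{e_2}{1+\eta+x}+e_3(x)\,.
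\end{equation}
The constants $e_1,e_2$ are $O(M^{-6})$. The function $e_3$ is holomorphic and $O(M^{-6})$ on a disk that we may choose as large as we like, so its partial waves fall off faster than those of the poles. Each partial wave in Eq.~\eqref{blockrho} therefore changes by at most $O(M^{-6})$ times the sum of the moduli of its terms, uniformly in $J$. By Eq.~\eqref{Qb}, the positive blocks in $\psi$ and $\nu_1$ keep at least half of their density when $M$ is large. The density of $h$ changes by $O(M^{-6})r^J$, which is then smaller than the density of $\frac12\delta\psi$. The total density on the cuts is non-negative.

Next consider the pole at $s=\sigma\equiv nM^2$, with $n\ge1$. Near it,
\begin{equation}
\frac{\cV}{stu}\simeq\frac{1}{M^4\,n!^2}\,\frac{1}{\sigma-s}\prod_{j=1}^{n-1}(j+nx)^2\,,\qquad x=\frac t\sigma\,,
\label{VSres}
\end{equation}
and similarly near $t=\sigma$. The polynomial $\prod_{j=1}^{n-1}(j+nx)$ is the residue of the open superstring amplitude. It is a non-negative combination of the $P_J(x)$~\cite{AEHM}. By the Clebsch-Gordan series, $P_JP_{J'}$ is a non-negative combination of the $P_{J''}$, and $P_J\tP_{J'}$ is a non-negative combination of the $\tP_{J''}$. It is therefore enough to show that the factor multiplying Eq.~\eqref{VSres} in $f$ has non-negative partial waves. At $s=\sigma$, partial fractions give this factor as
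\begin{equation}
8\pi G+\int d\nu\,\frac{\sigma}{\sigma-a}\left[-1+\frac{\sigma+b}{\sigma+b+c}\,\frac{b}{b-t}+\frac{\sigma+c}{\sigma+b+c}\,\frac{c}{c-u}\right].
\label{factor}
\end{equation}
At $t=\sigma$ it is given by the same formula with $(a,s)\leftrightarrow(b,t)$ in the integrand.

For large $M$, the $\sigma$-dependent prefactor of each of the three terms lies between $\frac12$ and $2$, for every $n$. The angle-independent part of Eq.~\eqref{factor} is then non-negative by Eq.~\eqref{choice}. Consider the term containing $c/(c-u)$, and let $Q_J$ stand for $Q^0_J$ in the $s$ channel and for $Q^+_J$ in the $t$ channel. Half of $\nu_1$ has $\mu_-/2\le c\le\mu_-$, while $\nu_0$ has $\mu_-\le c\le\mu_+$. Since $Q_J$ is decreasing, the partial waves of this term (for even $J$, in the $s$ channel) are at least
\begin{equation}
\left(\frac{w\mu_-}{8}-2\|\nu_0\|\mu_+\right)\frac{Q_J(\mu_-/\sigma)}{\sigma}=\frac{w\mu_-}{16}\,\frac{Q_J(\mu_-/\sigma)}{\sigma}\,.
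\label{lower}
\end{equation}
In the $s$ channel the remaining term is its image under $t\leftrightarrow u$. It doubles the even partial waves and cancels the odd ones. In the $t$ channel the remaining term contains $a/(a-s)$, with $\mu_-\le a\le4\Omega$. Its partial waves have modulus at most $8\Omega\|\nu\|\,Q^-_J(\mu_-/\sigma)/\sigma$. By Eq.~\eqref{Qc}, this is smaller than Eq.~\eqref{lower} for all $J$ and $n$ once $M$ is large. The amplitude is thus admissible.

Finally, the Taylor coefficients generated by $\nu_1$ are $O(\Omega^{-2})$, and $w$ does not depend on $\Omega$. Hence
\begin{equation}
\lim_{M\to\infty}p_k[f]=p_k[h]+\delta\,p_k[\psi]+O(\Omega^{-2})\,.
\end{equation}
Taking $\Omega\to\infty$ and then $\delta\to0$ shows that $p_k[h]$ lies in the closure $\overline{\cR_k}$. Together with Eq.~\eqref{pkh}, this proves
\begin{equation}
\Pi(v)\in\overline{\cR_k}\qquad\text{for every }v\in V\text{ with }v\ge0\,.
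\label{realize}
\end{equation}

\section{Completeness of the sum rules}
\label{sec:complete}

Let $\ell$ be a linear functional on $H_k$ that is non-negative on $\cR_k$. In other words, $\ell\ge0$ is a bound obeyed by all admissible amplitudes. We show that it is a consequence of the sum rules \eqref{sumrules}.

\subsection{From bounds to null constraints}

We use the extension theorem of M.~Riesz~\cite{Akhiezer}. It concerns an ordered real vector space $E$ and a subspace $V$ such that every element of $E$ is bounded above by an element of $V$. It states that a linear functional on $V$ that is non-negative on non-negative elements extends to $E$ with the same property.

By Eq.~\eqref{realize}, $\ell\circ\Pi$ is such a functional on $V$. By Eq.~\eqref{cofinal}, the theorem applies. Call the extension $\mathcal L$. For $v\in E$, the sequence $v'_J=J|v_J|$ also belongs to $E$, and the part of $v$ with $J>J_0$ is bounded in modulus by $v'/J_0$. The value of $\mathcal L$ on this part therefore tends to zero as $J_0\to\infty$. It follows that $\mathcal L$ is a sum over spins with non-negative coefficients. The sum converges on all of $E$, so the coefficients grow more slowly than any exponential.

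The difference
\begin{equation}
\cN=\ell\circ\Pi-\mathcal L\,,\qquad \cN(\alpha,\beta)=\sum_{J\ \rm even}n_J\alpha_J+\sum_{J\ge4}\tilde n_J\beta_J\,,
\label{decomp}
\end{equation}
vanishes on every block and has subexponential coefficients. The coefficients of $\ell\circ\Pi$ are $O(J^{2k})$, so we also have the one-sided bounds
\begin{equation}
n_J\le C(1+J)^{2k}\,,\qquad \tilde n_J\le C(1+J)^{2k}\,.
\label{onesided}
\end{equation}

\subsection{Classification of the null constraints}

The series
\begin{equation}
A(\xi)=2\sum_{J\ \rm even}n_JQ^0_J(\xi)\,,\qquad B_0(\xi)=\sum_{J\ge4}\tilde n_JQ^+_J(\xi)
\end{equation}
are holomorphic off $[-1,0]$ and vanish at infinity. By Eq.~\eqref{reflect}, $A(-1-\xi)=-A(\xi)$. Inserting Eq.~\eqref{blockrho}, the statement that $\cN$ vanishes on $\phi_{abc}$ reads
\begin{equation}
X(a,b)+X(a,c)+\frac{B_0(c/b)}{b^{k+2}}+\frac{B_0(b/c)}{c^{k+2}}=0\,,\qquad
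X(a,b)=\frac{A(b/a)}{a^{k+2}}-\frac{B_0(-1-a/b)}{b^{k+2}}\,,
\end{equation}
for all $a,b,c>0$. Setting $c=b$ gives $X(a,b)=-B_0(1)/b^{k+2}$. In terms of $B=B_0-B_0(1)$, we obtain
\begin{equation}
A(\xi)=\xi^{-k-2}B(-1-1/\xi)\,,\qquad B(\xi)=-\xi^{-k-2}B(1/\xi)\,.
\label{funeq}
\end{equation}
These identities hold for $\xi>0$, and hence on the plane cut along $(-\infty,0]$.

The right side of the second identity is holomorphic across $(-1,0)$ and has a pole of order at most $k+2$ at $\xi=0$. Thus $B$ extends to a meromorphic function on the Riemann sphere with the point $-1$ removed. Since $A=O(1/\xi)$ at large $\xi$, the first identity shows that $B$ has at most a pole of order $k+1$ at $-1$. Therefore $B$ is rational, and so is $A$. Their only poles are at $0$ and $-1$.

Eq.~\eqref{funeq} says that $A$ and $B$ are the same homogeneous function written in different variables:
\begin{equation}
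W=s^{-k-2}A(t/s)=t^{-k-2}B(u/t)=-u^{-k-2}B(t/u)\,.
\label{Wdef}
\end{equation}
The function $W$ is odd under $t\leftrightarrow u$. It has poles only at $t=0$ and $u=0$, of order at most $k+2$, and at $s=0$, of order at most $k+1$.

To recover $\cN$ from $W$, use Eq.~\eqref{pole} and Cauchy's formula. They give $\oint Q^0_{J'}P_J\,d\xi=\oint Q^+_{J'}\tP_J\,d\xi=2\pi i\,\delta_{JJ'}$ for a contour around $[-1,0]$. For even $J$ the residues of $AP_J$ at $0$ and $-1$ are equal, so
\begin{equation}
n_J=\Res_{\xi=0}AP_J\,,\qquad \tilde n_J=\Res_{\xi=0}B\tP_J+\Res_{\xi=-1}B\tP_J\,.
\label{coeffs}
\end{equation}
Set $\omega=W\,(s\,dt-t\,ds)$, which is even under $t\leftrightarrow u$. The product of $\omega$ with any homogeneous function of degree $k$ is a one-form on the projective line $s+t+u=0$. In this notation Eq.~\eqref{coeffs} becomes
\begin{equation*}
\cN=\Res_{t=0}\,(F_s+F_u)\,\omega+\frac12\Res_{s=0}\,(F_t+F_u)\,\omega\,.
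\end{equation*}
For any $p\in H_k$, the residues of $p\,\omega$ sum to zero, and those at $t=0$ and $u=0$ are equal. We may therefore also write
\begin{equation}
\cN=\Res_{t=0}\,(F_s+F_u-p)\,\omega+\frac12\Res_{s=0}\,(F_t+F_u-p)\,\omega\,.
\label{resform}
\end{equation}

\subsection{Large-spin behavior}

The bounds \eqref{onesided} lower the orders of the poles. Since $W$ is odd in $t-u$ and has degree $-k-2$, the order $j$ of a pole at $s=0$ has $j-k$ odd. By Eq.~\eqref{backward}, such a pole contributes a nonzero multiple of $(-1)^JJ^{2j+6}$ to $\tilde n_J$ at large $J$. The pole at $t=0$ contributes $O(J^{2k+2})$. For $j=k+1$ or $j=k-1$, the alternating term would dominate and violate Eq.~\eqref{onesided}. Hence $W$ is either regular at $s=0$ or has a pole of order at most $k-3$, and this point contributes $O(J^{2k})$.

Suppose now that $W\simeq w_0\,t^{-k-2}$ as $t\to0$, with $w_0\ne0$. By Eq.~\eqref{Wdef}, $A\simeq w_0\,\xi^{-k-2}$ and $B\simeq-w_0\,\xi^{-k-2}$. Eq.~\eqref{coeffs} then gives
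\begin{equation}
n_J\simeq\frac{w_0\,J^{2k+2}}{(k+1)!^2}\,,\qquad \tilde n_J\simeq-\frac{w_0\,J^{2k+2}}{(k+1)!^2}\,.
\end{equation}
One of these violates Eq.~\eqref{onesided}. So the pole at $t=0$ has order at most $k+1$.

All coefficients in Eq.~\eqref{decomp} are now $O(J^{2k})$. The decomposition therefore applies, with absolute convergence, to the moments $(\alpha,\beta)$ of any $p\in\cC_k$. For these moments, the sum rules \eqref{sumrules} make both one-forms in Eq.~\eqref{resform} regular at the points where the residues are taken. Thus $\cN(\alpha,\beta)=0$, and
\begin{equation}
\ell(p)=\mathcal L(\alpha,\beta)\ge0\,.
\end{equation}
Every linear bound valid on $\cR_k$ is valid on $\cC_k$, so $\cC_k\subset\overline{\cR_k}$. A convex set in a finite-dimensional space has the same interior as its closure. The interior of $\cC_k$ is therefore contained in $\cR_k$, which is the first statement of the theorem.

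\subsection{Several orders at once}

For each order $k$ in a finite set, let $p_k^*$ be an interior point of $\cC_k$. By the first statement, there are admissible amplitudes $f_{k,i}$ whose polynomials $p_k[f_{k,i}]$ form a basis of $H_k$ in which $p_k^*$ has positive coordinates. Consider
\begin{equation}
f=\sum_{k,i}z_{k,i}\,\varepsilon^{k^2}f_{k,i}\big(\varepsilon^{-2k}s,\varepsilon^{-2k}t,\varepsilon^{-2k}u\big)\,,\qquad
\varepsilon^{j^2}p_j[f]=\sum_{k,i}z_{k,i}\,\varepsilon^{(k-j)^2}p_j[f_{k,i}]\,.
\end{equation}
The conditions $\varepsilon^{j^2}p_j[f]=p_j^*$ form a square linear system for the $z_{k,i}$. At $\varepsilon=0$ it is block diagonal and invertible, and its solution is positive. The solution stays positive for small $\varepsilon>0$, and $f$ is then admissible. This completes the proof of the theorem.

\section{Graviton amplitudes in a field theory with an extra dimension}
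\label{sec:brane}

The amplitudes above are not derived from a Lagrangian. We now give a field theory that also leaves the islands. The sum rules show that a massive spin-2 exchange in the $++$ channel would lie far from them, and such exchanges are allowed for in Ref.~\cite{CLPS}. The issue is whether one can dominate in a controlled model. We use the large-$N$ treatment of matter coupled to gravity described in Ref.~\cite{CHL}.

\subsection{The amplitude at large $N$}

Take five-dimensional Einstein gravity on an interval of length $\pi R$. Place $N$ free, minimally coupled real scalars of mass $m$ on one boundary. The four-dimensional Newton constant is $G=G_5/(\pi R)$. We tune the renormalized boundary tension and boundary Einstein term to zero, and give the curvature-squared terms coefficients of their natural size $N$. We then let $N\to\infty$ at fixed $mR$ and fixed
\begin{equation}
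\gamma=GNm^2\,.
\end{equation}
Integrating out the scalars produces a boundary action $N\,\Gamma[g]$. Both it and the bulk action are of order $N$. Loops of gravitons, Kaluza-Klein modes and the radion are therefore suppressed by $1/N$. The leading four-graviton amplitude is the part of the on-shell action that is multilinear in four plane waves.

Let $\bar g$ be the Ricci-flat four-dimensional metric generated by these waves. Extended trivially along the interval, it solves the bulk equations. Any correction to it is sourced by the boundary stress tensor $T_{\mu\nu}[\bar g]$ of $N\Gamma$. This tensor vanishes at zeroth order in the waves because the tension is zero. It vanishes at first order because a covariant symmetric tensor linear in the curvature is built from the Ricci tensor. Through fourth order, the on-shell action is therefore the sum of three terms:
\begin{enumerate}
\item the Einstein action of $\bar g$, which gives $8\pi G/(stu)$;
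\item $N\Gamma[\bar g]$, which gives $N$ times the one-loop scalar amplitude $f^{(0)}$ of Ref.~\cite{BKZ};
\item the exchange of the dressed flat-space propagator between two second-order sources $T^{(2)}_{\mu\nu}$.
\end{enumerate}

The source $T^{(2)}_{\mu\nu}$ made by two gravitons is gauge invariant and conserved. In their rest frame it contains only spins 0 and 2. Two gravitons of opposite helicity carry angular momentum $\pm4$ along their axis, so their source vanishes. The third term thus appears only in the $s$ channel of $\mathcal M(1^-2^-3^+4^+)$. For equal helicities, the spin-2 part of the source is
\begin{equation}
T^{(2)}_{\mu\nu}\big|_{\text{spin }2}\propto\hat g_3\,\Phi(s)\,\langle12\rangle^4\Big(q_\mu q_\nu-\tfrac13q^2\hat\eta_{\mu\nu}\Big)\,,\qquad q=p_1-p_2\,,
\label{source}
\end{equation}
where $\hat\eta_{\mu\nu}$ projects orthogonally to $p_1+p_2$. The form factor $\Phi$ is an analytic function of $s/m^2$ below the two-particle threshold, and we normalize it by $\Phi(0)=1$. Contracting with a third on-shell graviton identifies $\hat g_3$ as the $R^3$ coupling induced by the scalars. It equals $c_3\,GN/m^2$, where the number $c_3$ is nonzero. Indeed, this coupling produces the leading term $stu/(504m^2)$ in the all-plus amplitude of the scalar loop~\cite{BKZ,BHKR}.

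Between conserved boundary sources, the five-dimensional graviton exchange is proportional to (see, e.g., Ref.~\cite{GRW})
\begin{equation}
\Big(T_{\mu\nu}T'^{\mu\nu}-\tfrac13T^\mu{}_\mu T'^\nu{}_\nu\Big)\Delta(s)\,,\qquad
\Delta(s)=\sum_{n\in\mathbb Z}\frac1{n^2/R^2-s}=-\frac1s+2\sum_{j\ge0}\zeta(2j+2)R^{2j+2}s^j\,.
\end{equation}
The $n=0$ term includes the radion. This tensor structure is exactly the contraction of the spin-2 parts of the sources, so their spin-0 parts drop out. Resumming the scalar loops replaces $\Delta$ by $\Delta/(1+\Sigma\Delta)$. The spin-2 self-energy $\Sigma$ equals $\gamma s^2/m^2$ times an analytic function of $s/m^2$. The contraction of two tensors of the form \eqref{source} is $(t-u)^2-s^2/3=\frac23(s^2-6tu)$. We fix the normalization by matching the massless pole to $2\pi G\hat g_3^2\,tu/s$, in the conventions of Ref.~\cite{CLPS}. The result, at leading order in $1/N$ and to all orders in $\gamma$, is
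\begin{equation}
f=\frac{8\pi G}{stu}+Nf^{(0)}+\frac{\pi G}{3}\,\hat g_3^2\,(s^2-6tu)\,\frac{\Phi(s)^2\Delta(s)}{1+\Sigma(s)\Delta(s)}\,.
\label{branef}
\end{equation}

\subsection{Low-energy expansion}

Take $mR\gg1$ and $\gamma\lesssim1$. For $|s|\lesssim1/R^2$, both $\Phi-1$ and $\Sigma\Delta$ are of order $(mR)^{-2}$. For $k\ge2$, Eq.~\eqref{branef} gives
\begin{equation}
p_k=N\,p_k[f^{(0)}]+\frac{2\pi}{3}\,\zeta(2k-2)\,G\hat g_3^2R^{2k-2}\Big[1+O\big((mR)^{-2}\big)\Big]\,s^{k-2}\big(s^2+6st+6t^2\big)\,.
\end{equation}
The first term is of order $NG^2/m^{2k+4}$. The ratio of the second term to the first is therefore of order $\gamma\,(mR)^{2k-2}$.

The theory is valid below the five-dimensional species scale $E_*=(G_5N)^{-1/3}$, which satisfies $(E_*/m)^3=1/(\pi\gamma\,mR)$. In the window
\begin{equation}
(mR)^{-2}\ll\gamma\ll(mR)^{-1}\,,
\end{equation}
the scales are ordered as $1/R\ll m\ll E_*$, and Kaluza-Klein exchange dominates at every order $k\ge2$. For instance, setting $\gamma=(mR)^{-3/2}$ and sending $mR\to\infty$ after $N\to\infty$ gives
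\begin{equation}
\frac{a_{k,1}}{a_{k,0}}\to6\,,\qquad\frac{a_{k,2}}{a_{k,0}}\to6\,,\qquad\frac{a_{k,q}}{a_{k,0}}\to0\quad(q\ge3)\,.
\label{branelimit}
\end{equation}
As $\gamma$ increases from zero into this window, the ratios move along the straight line from the scalar-loop point to this limit. Like the one-loop models of Refs.~\cite{BKZ,BHKR}, the model is an intermediate-energy theory. We make no claim about its completion above $E_*$.

\section{Data summary}
\label{sec:data}

In its strong form, low-spin dominance gives $p_k=\alpha_0s^k+\beta_4(t^k+u^k)$ for even $k$. The data of Refs.~\cite{BKZ,BHKR} lie on or close to this family. We compare it with our results.

\subsection{Sample data for $k=2$}

Write $\cJ=J(J+1)$. The sum rules \eqref{sumrules} become
\begin{equation}
\begin{aligned}
a_{2,0}&=\sum\alpha_J+\sum\beta_J\,,\qquad a_{2,1}=\sum\cJ\alpha_J+\sum(22-\cJ)\beta_J\,,\\
0&=\sum\cJ(\cJ-6)\alpha_J+\sum\big[(\cJ-20)(\cJ-30)-4\big]\beta_J\,.
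\end{aligned}
\end{equation}
Adding the last line to two combinations of the coefficients gives
\begin{equation}
\begin{aligned}
180\,a_{2,0}+22\,a_{2,1}&=\sum(\cJ^2+16\cJ+180)\alpha_J+\sum(\cJ-30)(\cJ-42)\beta_J\ge0\,,\\
120\,a_{2,0}-20\,a_{2,1}&=\sum(\cJ-6)(\cJ-20)\alpha_J+\sum(\cJ^2-30\cJ+276)\beta_J\ge0\,.
\end{aligned}
\end{equation}
These are the bounds of Ref.~\cite{BKZ}. The moments $(\beta_5,\beta_6)=(65,1)$ saturate the first, and $\alpha_2=1$ saturates the second, with all other moments zero. By the theorem, admissible amplitudes attain every value in
\begin{equation}
-\frac{90}{11}<\frac{a_{2,1}}{a_{2,0}}<6\,.
\end{equation}
Low-spin dominance covers only $[0,2]$. The field theory of section~\ref{sec:brane} approaches the upper endpoint.

\subsection{Sample data for $k=4$}

Table~\ref{tab:k4} lists the contributions of the lowest spins to the fixed-$t$ sum rule. It also lists their contributions to $e=2\sum_J\beta_J\tP_J(-1)$, which enters the fixed-$s$ sum rule. The constraints are
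\begin{equation}
a_{4,3}=2a_{4,4}\,,\qquad a_{4,4}=a_{4,2}-a_{4,1}=e\,.
\label{k4null}
\end{equation}
The row $\alpha_\infty$ is the large-spin limit of the $++$ rows, each divided by its entry $a_{4,4}$. The functional $\mathcal L$ in Eq.~\eqref{decomp} is linear in the entries and non-negative on every row of finite spin, so it is non-negative on this row too. We may therefore use it when describing $\overline{\cR_4}$.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrrr|r}
 & $a_{4,0}$ & $a_{4,1}$ & $a_{4,2}$ & $a_{4,3}$ & $a_{4,4}$ & $e$\\ \hline
$\alpha_0$ & $1$ & $0$ & $0$ & $0$ & $0$ & $0$\\
$\alpha_2$ & $1$ & $6$ & $6$ & $0$ & $0$ & $0$\\
$\alpha_4$ & $1$ & $20$ & $90$ & $140$ & $70$ & $0$\\
$\alpha_\infty$ & $0$ & $0$ & $0$ & $0$ & $1$ & $0$\\ \hline
$\beta_4$ & $1$ & $4$ & $6$ & $4$ & $1$ & $2$\\
$\beta_5$ & $1$ & $-6$ & $-24$ & $-26$ & $-9$ & $-18$\\
$\beta_6$ & $1$ & $-18$ & $6$ & $70$ & $45$ & $90$\\
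$\beta_7$ & $1$ & $-32$ & $132$ & $0$ & $-165$ & $-330$
\end{tabular}
\caption{Contributions of unit moments to the sum rules at $k=4$.}
\label{tab:k4}
\end{table}

Four solutions of Eq.~\eqref{k4null}, with their ratios $(a_{4,1}/a_{4,0},\,a_{4,2}/a_{4,0})$, are
\begin{equation}
\begin{aligned}
\alpha_0&=1: &&(0,0)\,,\\
\alpha_2&=1: &&(6,6)\,,\\
(\alpha_4,\beta_6,\beta_7,\alpha_\infty)&=(77,164,11,175): &&\big(-7,\tfrac{223}{6}\big)\,,\\
(\beta_5,\beta_6,\beta_7,\alpha_\infty)&=(539,247,33,819): &&\big(-\tfrac{32}{3},-\tfrac{26}{3}\big)\,.
\end{aligned}
\end{equation}
Every interior point of the quadrilateral with these vertices is attained by an admissible amplitude. The quadrilateral is only part of the full region, which the theorem identifies, up to its boundary, with $\cC_4$. The island, by comparison, is a thin strip along the segment from $(0,0)$ to $(4,6)$. The nonperturbative model of Ref.~\cite{BHKR}, which is dominated by scalar exchange, sits at $(0,0)$. The field theory of section~\ref{sec:brane} approaches $(6,6)$, which is both beyond the end of the island and off its line of slope $3/2$.

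\section{Conclusions and Outlook}
\label{sec:concl}

We determined, up to boundary points, which ratios of four-graviton EFT coefficients of equal dimension are compatible with analyticity, crossing, positivity and string-like Regge behavior in four dimensions. At each order $k\ge2$ the answer is the cone $\cC_k$, and the ratios at different orders are independent. These principles therefore cannot confine theories to the islands. Requiring a weakly coupled Lagrangian does not do so either, since the model of section~\ref{sec:brane} leaves the islands and approaches the dispersive bound.

Both constructions use widely separated mass scales. This fits the numerical observation of Ref.~\cite{Chiang} that points far from the islands have small values of $a_{4,0}/a_{0,0}$ in units of the gap. Our theorem does not address bounds that involve the gap or Newton's constant. It uses unitarity only in its weak-coupling form, and it does not treat the additional polarizations of $D>4$.

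Several questions remain open. Our field theory moves the ratios only toward the spin-2 corner, and we know of no Lagrangian model with $a_{2,1}/a_{2,0}<0$. We have also not embedded the model in string theory. Finally, the effect it relies on is of second order in $GN$. It is thus still possible that low-spin dominance holds for four-dimensional matter at leading order in the gravitational coupling. By our theorem, a proof of such a statement would need input beyond the $2\to2$ conditions used here.

\end{document}
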